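# Tightness of $A(D)$ on Pseudoconvex Domains of Finite Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $A(D)$ is a strongly tight uniform algebra for every smoothly bounded pseudoconvex domain $D$ of finite type in $\mathbb C^n$. The proof uses no sup-norm estimates for $\bar\partial$. It follows that $A(D)$ has the Pełczyński property and that $A(D)$ and its dual have the Dunford–Pettis property. We also extend to these domains the theorems of Rudin on $H^\infty+C$, of Cole and Range on Henkin measures, and of Mooney on sequences of functionals on $H^\infty$. An example shows that finite type cannot be weakened to the absence of analytic discs in the boundary.

## 1. Introduction and Background

Tight uniform algebras were introduced by Cole and Gamelin [7]. If $A$ is a uniform algebra on a compact space $X$, each $g\in C(X)$ determines a Hankel operator
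$$S_g:A\to C(X)/A,\qquad S_gf=gf+A .$$
The algebra is *tight* if all these operators are weakly compact, and *strongly tight* if they are all compact.

These conditions govern the Banach space structure of $A$. A Banach space has the *Pełczyński property* if each operator on it which is not weakly compact fixes a copy of $c_0$. It has the *Dunford–Pettis property* if each weakly compact operator on it sends weakly null sequences to norm null sequences. The following facts are known.

**Theorem 1.1.** *Let $A$ be a strongly tight uniform algebra on a compact metric space.*

*(a) $A$ has the Pełczyński property and $A^*$ is weakly sequentially complete* (Saccone [22], [23, Theorem 2.1]).

*(b) $A$ and $A^*$ have the Dunford–Pettis property* (Bourgain [3]; see also [6]).

*(c) $A^*$ is the direct sum of a separable space and an $L^1$-space. A uniform algebra whose dual embeds in such a sum has at most countably many nontrivial Gleason parts* (Saccone [23, Proposition 3.2 and Theorem 3.4]).

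The main examples in several variables are the algebras $A(D)$ of functions continuous on $\bar D$ and holomorphic in a domain $D$. Bourgain [2], [3] established the two properties above for the ball algebra. The work of Cole and Gamelin shows that $A(D)$ is strongly tight when $D$ is strictly pseudoconvex, and more generally when the $\bar\partial$-equation with bounded data can be solved with Hölder estimates. Such estimates are available on special classes of weakly pseudoconvex domains, among them the domains of finite type in $\mathbb C^2$ [13] and the convex domains of finite type [10]. Li and Russo [18] proved the Dunford–Pettis property for strictly pseudoconvex domains and for pseudoconvex domains of finite type in $\mathbb C^2$.

This leaves the question of whether $A(D)$ is tight on an arbitrary pseudoconvex domain of finite type in the sense of D'Angelo [9]. As far as we know, the question has been open in general dimension even for real-analytic boundaries, and so have the conclusions of Theorem 1.1. The usual method cannot answer it, since Du [12] has recently shown that bounded solvability of $\bar\partial$ can fail on domains of finite type.

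We answer the question in Theorem 2.1: $A(D)$ is strongly tight for every smoothly bounded pseudoconvex domain of finite type, in every dimension. By [11] this includes all bounded pseudoconvex domains with real-analytic boundary. The theorem also allows a set $E$ of points of infinite type, provided the functions holomorphic near $E$ are dense in $C(E)$.

The proof takes place on the graph $K\subset\mathbb C^n\times\mathbb P^{n-1}$ of the complex Gauss map of $\partial D$. In Section 2 we show that a function which is holomorphic to infinite order along $K$ multiplies $H^\infty(D)$ into itself, up to a compact error. The operators used are a truncated, smooth form of the microdifferential operators of [24]. A first-order instance is Leibenson's solution of Gleason's problem (see [21, §6.6]).

In Section 3 we show that there are many such functions near a point of finite type. Over strictly pseudoconvex points $K$ is totally real, as Webster observed [26], and the almost holomorphic extensions of Hörmander and Wermer [15] suffice. Over other points we extend in several steps, following rules modelled on Kohn's algorithm for subelliptic multipliers [17]. We prove that finitely many steps are enough by means of an approximate version of Bishop's attached discs [1].

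Section 4 contains the applications. For the ball or for strictly pseudoconvex domains, the function-theoretic ones go back to Rudin [20] and to Henkin, Cole and Range (see [8] and [21, Chapter 9]), and for the disc to Mooney [19]. Section 5 gives a family of Hartogs domains on which our condition on $E$ is also necessary.

Throughout, $D\subset\mathbb C^n$, $n\ge2$, is a bounded pseudoconvex domain with $C^\infty$ boundary, and $\rho$ is a smooth defining function. We write $A=A(D)\subset C(\bar D)$ and $H^\infty=H^\infty(D)$. The set $E$ of boundary points which are not of finite type is compact [9]. We put $a\cdot b=\sum a_jb_j$, $\rho_j=\partial\rho/\partial z_j$ and $\partial\rho=(\rho_1,\dots,\rho_n)$. The unit disc and circle are $\mathbb D$ and $\mathbb T$, and $W^s$ is the $L^2$ Sobolev space on $D$. We need two results from several complex variables.

**Theorem 1.2** (Kohn [16]). *For each integer $s\geq0$ there is a bounded linear operator $B$ from the $\bar\partial$-closed $(0,1)$-forms with coefficients in $W^s$ to $W^s$ such that $\bar\partial B\alpha=\alpha$.*

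We always take $s=n+1$, so that $B$ is bounded into $C(\bar D)$ by Sobolev's lemma.

**Theorem 1.3** (Cho [4]). *If $p\in\partial D$ is of finite type, there are $C,\kappa_0>0$ such that every holomorphic map $z:\mathbb D\to D$ with $z(0)$ sufficiently near $p$ satisfies $|z'(0)|\le C\operatorname{dist}(z(0),\partial D)^{\kappa_0}$.*

## 2. Compactness of Hankel Operators

The principal theorem is the following.

**Theorem 2.1.** *Let $g\in C(\bar D)$, and suppose that $g|_E$ is a uniform limit of functions holomorphic near $E$. Then $S_g$ is compact. In particular, if $D$ is of finite type then $A(D)$ is strongly tight.*

Call a bounded linear operator $R$ on $H^\infty$ *negligible* if $\|Rf_k\|\to0$ for every bounded sequence $f_k$ which tends to zero pointwise on $D$. Negligible operators are compact, by Montel's theorem.

Fix a bounded neighborhood $U$ of $\partial D$ with $\partial\rho\ne0$ on $\bar U$. For $z\in U$ put
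$$\nu(z)=\overline{\partial\rho(z)}/|\partial\rho(z)|^2,\qquad \Gamma(z)=(z,[\partial\rho(z)])\in U\times\mathbb P^{n-1}.$$
Thus $\nu\cdot\partial\rho=1$. Let $K=\Gamma(\partial D)$. A *symbol* is a function $G\in C_c^\infty(U\times\mathbb P^{n-1})$ such that $\bar\partial G$ vanishes to infinite order on $K$. The symbols form an algebra. The *trace* of $G$ is $G\circ\Gamma$, extended by zero off $U$.

**Proposition 2.2.** *Let $G$ be a symbol with trace $g$. There is a linear map $T:H^\infty\to C^\infty(D)$ such that*

*(a) $Tf$ vanishes off the projection of $\operatorname{supp}G$ to $U$;*

*(b) $f\mapsto Tf-gf$ is a negligible operator into $C(\bar D)$;*

*(c) $f\mapsto\bar\partial Tf$ is a negligible operator into the forms with coefficients in $W^{n+1}$.*

*Proof.* Call a vector $b$ *tangential at $z$* if $b\cdot\partial\rho(z)=0$. By Taylor's formula there are $t_0,c_0>0$ such that
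$$\rho(z-t\nu(z)+a+b)\le\rho(z)-t\tag{2.1}$$
whenever $z\in U$, $0<t\le t_0$, $|a|\le c_0t$, $|b|\le c_0\sqrt t$, and $b$ is tangential at $z$. Let $z\in U\cap\bar D$, and let $v_1,\dots,v_k$ be vectors of length at most one, of which $q$ are tangential at $z$. Cauchy's estimates and (2.1) give
$$\bigl|\bigl((v_1\cdot\partial)\cdots(v_k\cdot\partial)f\bigr)(z-t\nu(z))\bigr|\le C_k\,t^{q/2-k}\|f\|_\infty .\tag{2.2}$$

Fix a smooth function $\chi$ on $[0,\infty)$ which equals $1$ near $0$ and vanishes for $t\ge t_0$. Let $P(z,\xi)$ be a homogeneous polynomial of degree $k\ge1$ in $\xi\in\mathbb C^n$ with coefficients in $C_c^\infty(U)$. Define
$$I_k[P]f(z)=\frac1{(k-1)!}\int_0^\infty\chi(t)\,t^{k-1}\bigl(P(z,\partial)f\bigr)(z-t\nu(z))\,dt ,$$
where the coefficients of $P$ are frozen at $z$. For $k=0$ put $I_0[P]f=Pf$.

We write $\equiv$ between two operators whose difference is a finite sum of integrals of this kind with $\chi'$ in place of $\chi$. Such integrals involve $f$ only on a compact subset of $D$, so they are negligible into every $C^s(\bar D)$. Put $\ell_0=\nu(z)\cdot\xi$. Since $f$ is holomorphic, integration by parts gives
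$$I_{k+1}[\ell_0P]\equiv I_k[P]\qquad(k\ge0).\tag{2.3}$$
Let $\bar\partial_j=\partial/\partial\bar z_j$. Differentiating under the integral sign and using (2.3), we get
$$\bar\partial_jI_k[P]=I_k[\bar\partial_jP]-kI_{k+1}[(\bar\partial_j\ell_0)P]\equiv I_{k+1}\bigl[\ell_0^{k+1}\bar\partial_j(P/\ell_0^k)\bigr].\tag{2.4}$$

Let $\ell=(\ell_1,\dots,\ell_n)=\xi-\ell_0\,\partial\rho(z)$. Each $\ell_i$, $1\le i\le n$, has the form $v_i(z)\cdot\xi$ with $v_i(z)$ tangential at $z$. Regard $G$ as a function of $(z,\xi)$ which is homogeneous of degree zero in $\xi$. Put $N=3n+5$ and
$$g_\alpha(z)=\frac1{\alpha!}(\partial_\xi^\alpha G)(z,\partial\rho(z)),\qquad P=\sum_{|\alpha|\le N}g_\alpha\,\ell^\alpha\ell_0^{N-|\alpha|},\qquad T=I_N[P].$$
Part (a) is clear.

By (2.3) we have $Tf-gf\equiv I_N[P-g\ell_0^N]f$. Every term of $P-g\ell_0^N$ has a tangential factor, so by (2.2) the integrand is at most $Ct^{-1/2}\|f\|_\infty$. The part of the integral over $t\ge\varepsilon$ is negligible into $C(\bar D)$, and the rest has norm $O(\sqrt\varepsilon)$. This proves (b).

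To prove (c), fix $j$ and put $Q=\ell_0^{N+1}\bar\partial_j(P/\ell_0^N)$. By (2.4) it is enough to study $I_{N+1}[Q]$. For small $\eta\in\mathbb C^n$ let
$$\Psi(z,\eta)=G(z,\partial\rho(z)+\eta)-\sum_{|\alpha|\le N}g_\alpha(z)\eta^\alpha .$$
Each Taylor coefficient of $\Psi$ in $(\eta,\bar\eta)$ at $\eta=0$, of order at most $N$, is either zero or a derivative of $\bar\partial G$ at $\Gamma(z)$. These coefficients therefore vanish to infinite order on $\partial D$. Hence the first derivatives of $\Psi$ are $O(|\eta|^N+|\rho(z)|^M)$ for every $M$. The same bound holds for $(\bar\partial_jG)(z,\partial\rho(z)+\eta)$. Homogeneity gives $P/\ell_0^N=G(z,\xi)-\Psi(z,\ell/\ell_0)$, and so
$$|Q(z,\partial\rho(z)+\eta)|\le C_M\bigl(|\eta|^N+|\rho(z)|^M\bigr)\tag{2.5}$$
for all small $\eta$ with $\nu(z)\cdot\eta=0$.

Expand $Q(z,\xi)=Q(z,\ell_0\partial\rho+\ell)$ as $\sum_{k=0}^{N+1}Q_k$, where $Q_k$ collects the terms $\ell^\alpha\ell_0^{N+1-k}$ with $|\alpha|=k$. On the hyperplane $\ell_0=1$, the polynomial $Q_k$ is the part of $Q(z,\partial\rho+\eta)$ of degree $k$ in $\eta$. Apply Cauchy's estimates to (2.5) with radius comparable to $|\rho(z)|^{M/N}$. For $k<N$ this shows that the coefficients of $Q_k$, as a polynomial in $\xi$, are $O(|\rho|^{M/N})$ for every $M$. Thus
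$$Q=Q'+\sum_{|\alpha|=N}\ell^\alpha m_\alpha ,$$
where the coefficients of $Q'$ vanish to infinite order on $\partial D$ and the $m_\alpha$ are linear forms in $\xi$ with smooth coefficients.

By (2.1), the derivatives of $f$ of order $k$ at $z-t\nu(z)$ are $O(|\rho(z)|^{-k}\|f\|_\infty)$. So every derivative of $I_{N+1}[Q']f$ is bounded on $D$ by a multiple of $\|f\|_\infty$.

Now differentiate the integrand of $I_{N+1}[\ell^\alpha m_\alpha]f$ a total of $s\le n+1$ times in $z$ and $\bar z$. Each resulting term contains at most $N+1+s$ derivatives of $f$, of which at least $N-s$ are tangential. By (2.2) it is bounded by
$$Ct^{N}\,t^{(N-s)/2-(N+1+s)}\|f\|_\infty=Ct^{(N-3s-2)/2}\|f\|_\infty\le C'\|f\|_\infty .$$
Hence the derivatives of $I_{N+1}[Q]f$ of order at most $n+1$ are bounded by $C\|f\|_\infty$. They tend to zero at each point of $D$ when $f$ runs through a bounded, pointwise null sequence. Dominated convergence gives (c). ∎

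The next proposition supplies the symbols. It is the only place where finite type is used, and we prove it in Section 3.

**Proposition 2.3.** *Let $p\in\partial D\setminus E$. Then $\Gamma(p)$ has a neighborhood $V$ with the following property. For every $G_0\in C_c^\infty(V)$ and $\varepsilon>0$ there is a symbol $G$ such that $|G-G_0|\le\varepsilon$ everywhere and $G=G_0$ off $\operatorname{supp}\bar\partial G_0$.*

**Corollary 2.4.** *Let $F\subset\partial D\setminus E$ be compact, and let a neighborhood of each point of $F$ be given. There are symbols $G_1,\dots,G_k$, each supported over one of these neighborhoods, whose sum is $1$ near $\Gamma(F)$.*

*Proof.* Applied to a cutoff function, Proposition 2.3 gives a symbol with small support which equals $1$ near $\Gamma(p)$. Choose finitely many such symbols $G_j'$ so that the interiors of the sets $\{G'_j=1\}$ cover $\Gamma(F)$. Put $G_j=G_j'\prod_{i<j}(1-G_i')$. ∎

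*Proof of Theorem 2.1.* Let $\mathcal T$ be the linear space of those $g\in C(\bar D)$ for which there is a negligible operator $R:H^\infty\to C(\bar D)$ with
$$gf-Rf\in H^\infty\qquad(f\in H^\infty).\tag{2.6}$$
For $f\in A$ we then have $S_gf=Rf+A$, so $S_g$ is compact. Since $\|S_g\|\le\|g\|_\infty$, it suffices to show that the function in the theorem lies in the uniform closure $\overline{\mathcal T}$.

If $g$ vanishes on $\partial D$, then $g\in\mathcal T$ with $Rf=gf$. If $g$ is the trace of a symbol, then $g\in\mathcal T$ with
$$Rf=gf-Tf+B\bar\partial Tf ,$$
by Proposition 2.2 and Theorem 1.2. A smooth function supported close enough to a point $p\in\partial D\setminus E$ has the form $G_0\circ\Gamma$ with $G_0\in C_c^\infty(V)$. It lies in $\overline{\mathcal T}$ by Proposition 2.3. An ordinary partition of unity now shows that $\overline{\mathcal T}$ contains every continuous function which vanishes on $E$. This finishes the proof when $E$ is empty.

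In general it remains to find, for each $h$ holomorphic on a neighborhood $U_1\subset U$ of $E$, a symbol whose trace equals $h$ on $E$. Choose $\psi\in C_c^\infty(U_1)$ equal to $1$ on an open set $U_2\supset E$. By Corollary 2.4 there is a symbol $G$ which equals $1$ near $\Gamma(\partial D\setminus U_2)$ and vanishes over $E$. Then $\psi h(1-G)$ is the required symbol. ∎

## 3. Symbols Near a Point of Finite Type

We now prove Proposition 2.3. Fix a point $p$ of finite type and number the coordinates so that $\rho_n(p)\ne0$. Near $x_0=\Gamma(p)$ we use the coordinates $x=(z,w)\in\mathbb C^d$, where $d=2n-1$ and $w_j=\xi_j/\xi_n$. There $K$ is the zero set of
$$H=(\rho(z),\,w_1-\omega_1(z),\dots,w_{n-1}-\omega_{n-1}(z)),\qquad\omega_j=\rho_j/\rho_n .$$
The first lemma restricts the analytic discs whose boundaries lie close to $K$.

**Lemma 3.1.** *There are $r_0,C>0$ and $\kappa\in(0,1]$ with the following property. If $\gamma=(z,w)$ is holomorphic on $2\mathbb D$, $|\gamma-x_0|<r_0$ there, and $|H\circ\gamma|\le\varepsilon$ on $\mathbb T$, then $|z'(0)|\le C\varepsilon^\kappa$.*

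*Proof.* The first and second derivatives of $\gamma$ on $\bar{\mathbb D}$ are $O(r_0)$, so we may assume that $\varepsilon$ is small and positive. The constants below do not depend on $r_0$. Put $v=\rho\circ z$. On $\mathbb T$ we have $|v|\le\varepsilon$ and $|\partial_\theta^2v|\le C$, hence $|\partial_\theta v|\le C\sqrt\varepsilon$.

We first estimate the full gradient of $v$ on $\mathbb T$. The function $b=z_n'+\sum_{j<n}w_jz_j'$ is holomorphic. On $\mathbb T$,
$$v_\zeta=\rho_n(z)\,b+O(\varepsilon),\qquad\partial_\theta v=-2\operatorname{Im}(\zeta v_\zeta).$$
So $\beta=\rho_n(p)\zeta b$ satisfies $|\operatorname{Im}\beta|\le C\sqrt\varepsilon+Cr_0|\beta|$ on $\mathbb T$. Since $\beta$ is holomorphic and $\beta(0)=0$, we have $\|\beta\|_{L^2(\mathbb T)}=\sqrt2\,\|\operatorname{Im}\beta\|_{L^2(\mathbb T)}$. For small $r_0$ it follows that $\|\beta\|_{L^2(\mathbb T)}\le C\sqrt\varepsilon$. Therefore $\int_{\mathbb T}|\nabla v|\le C\sqrt\varepsilon$, and Green's formula gives
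$$\Bigl|\int_{\mathbb D}\Delta v\Bigr|\le C\sqrt\varepsilon .\tag{3.1}$$

For $y$ near $p$ and $a\in\mathbb C^n$, pseudoconvexity implies
$$\sum\rho_{j\bar k}(y)a_j\bar a_k\ge-C|a|\bigl(|\rho(y)||a|+|a\cdot\partial\rho(y)|\bigr).$$
To see this, replace $y$ by the nearest boundary point and $a$ by its complex tangential part there. Hence $\Delta v\ge-Cr_0(|v|+|\nabla v|)$. With (3.1) this yields
$$\|\Delta v\|_{L^1(\mathbb D)}\le C\sqrt\varepsilon+Cr_0\|v\|_{W^{1,1}(\mathbb D)} .$$

Write $v$ as the Poisson integral of $v|_{\mathbb T}$ plus the Green potential of $\Delta v$. The first has $W^{1,1}$ norm at most $C\|v\|_{C^1(\mathbb T)}\le C\sqrt\varepsilon$. The second has $W^{1,1}$ norm at most $C\|\Delta v\|_{L^1}$. For small $r_0$ we conclude that $\|v\|_{W^{1,1}}\le C\sqrt\varepsilon$. As $v$ and $\nabla v$ are uniformly bounded,
$$\sup_{\mathbb D}|v|\le C\|v\|_{L^1}^{1/3}\le C\varepsilon^{1/6}.$$

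For a suitable constant $C'$, the translate $z-C'\varepsilon^{1/6}\nu(p)$ therefore maps $\mathbb D$ into $D$. Its center is within $O(\varepsilon^{1/6})$ of $\partial D$. Theorem 1.3 completes the proof. ∎

Next we construct such discs from a vector field which is nearly tangent to $K$.

**Lemma 3.2.** *Let $L$ be a smooth vector field of type $(1,0)$ near $x_0$. Let $m\geq1$ be an integer with $\kappa(m+1)\ge2$, and put*
$$\Theta=\sum_{k=0}^m\ \sum_{X_1,\dots,X_k\in\{L,\bar L\}}|X_1\cdots X_kH| .$$
*Then $|L|\le C\,\Theta^{\kappa/2}$ on a neighborhood of $x_0$ in $\mathbb C^d$.*

*Proof.* Consider formal power series in two noncommuting letters $X,\bar X$. Conjugation is the antilinear automorphism which exchanges the letters. The *weight* of a word is the number of $X$'s minus the number of $\bar X$'s. We claim there are Lie series $\Xi=\sum_{k\ge1}\Xi_k$ and $\Pi=\sum_{k\ge1}\Pi_k$, graded by length, such that
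$$e^\Xi=e^\Pi e^{\bar X},\qquad\bar\Xi=\Xi,\qquad\Pi_1=X,\tag{3.2}$$
and every word in $\Pi$ has nonnegative weight.

By the Campbell–Hausdorff formula, the part of $\log(e^\Pi e^{\bar X})$ of length $k$ is $\Pi_k+Z_k$, where $Z_k$ is a Lie element determined by $\Pi_1,\dots,\Pi_{k-1}$, and $Z_1=\bar X$. Let $Z_k^-$ be the part of $Z_k$ of negative weight. The recursive choice
$$\Xi_k=Z_k^-+\overline{Z_k^-},\qquad\Pi_k=\Xi_k-Z_k$$
proves the claim.

For small $r>0$ and $\zeta\in\mathbb T$, substitute $X=r\zeta L$ and $\bar X=r\bar\zeta\bar L$, so that words become differential operators. Then $\Xi_1+\dots+\Xi_m$ becomes a real vector field which is $O(r)$ together with all its derivatives. For $x$ near $x_0$, let $y(\zeta)$ be the image of $x$ under its flow at time one. For any fixed smooth function $F$, Taylor's formula gives
$$F(y(\zeta))=\bigl([e^\Xi]_mF\bigr)(x)+O(r^{m+1}),\tag{3.3}$$
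uniformly in $x$ and $\zeta$. Here $[\,\cdot\,]_m$ denotes the part of length at most $m$. Taking $F=H$, we get $|H(y(\zeta))|\le C(\Theta(x)+r^{m+1})$.

Now let $F$ be the identity map of $\mathbb C^d$. Since $\bar LF=0$, (3.2) gives $[e^\Xi]_mF=[e^\Pi]_mF$. A word of length $k$ and weight $j$ contributes the factor $r^k\zeta^j$, and only weights $j\ge0$ occur in $e^\Pi$. Therefore $([e^\Pi]_mF)(x)$ is the restriction to $\mathbb T$ of a holomorphic polynomial $\gamma$, and
$$\gamma(\zeta)=x+r\zeta L(x)+O(r^2)\qquad(|\zeta|\le2).$$
By (3.3), $\gamma-y=O(r^{m+1})$ on $\mathbb T$. Hence $|H\circ\gamma|\le C(\Theta(x)+r^{m+1})$ on $\mathbb T$.

Let $L'$ denote the $z$-components of $L$. For $x$ near $x_0$ and $0<r\le r_1$, with $r_1$ small, Lemma 3.1 gives
$$r|L'(x)|\le C(r^2+\Theta(x)^\kappa).$$
It follows that $|L'(x)|\le C\Theta(x)^{\kappa/2}$. Indeed, take $r=\Theta(x)^{\kappa/2}$ if this number lies in $(0,r_1]$, and let $r\to0$ if it is zero. In the remaining case the estimate is trivial. Finally,
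$$|Lw_j|\le|L(w_j-\omega_j)|+|L\omega_j|\le\Theta+C|L'| ,$$
which controls the other components of $L$. ∎

Let $\mathcal E$ be the ring of germs at $x_0$ of smooth complex-valued functions on $\mathbb C^d$. A *chain* is a finite sequence $h_1,\dots,h_l$ in $\mathcal E$ which begins with the $n$ components of $H$, and in which each later term $h_i$ satisfies one of two rules.

**(R)** $|h_i|^a\le C\sum_{j<i}|h_j|$ near $x_0$, for some $C$ and some integer $a\ge1$.

**(J)** $h_i=\det(\partial k_\mu/\partial\bar x_j)_{\mu,j=1}^d$, where $k_1,\dots,k_d$ are earlier terms.

**Lemma 3.3.** *There is a chain whose last term is $1$.*

*Proof.* Let $\mathcal I$ be the set of germs which occur in chains. Chains can be concatenated, so $\mathcal I$ is closed under both rules. Rule (R) makes it a radical ideal. Suppose that $1\notin\mathcal I$, and let $\mathfrak p$ be a prime ideal minimal over $\mathcal I$. By minimality, for each $h\in\mathfrak p$ there are $s\notin\mathfrak p$ and $a\ge1$ with $sh^a\in\mathcal I$. Then $sh\in\mathcal I$. By taking products, one $s$ can be chosen for any finite subset of $\mathfrak p$.

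We check that $\mathfrak p$ is closed under both rules. If $|g|^a\le C\sum|h_j|$ with $h_j\in\mathfrak p$, then $|sg|^a\le C'\sum|sh_j|$. So $sg\in\mathcal I$, and $g\in\mathfrak p$. In particular $\mathfrak p$ is closed under conjugation. If $k_1,\dots,k_d\in\mathfrak p$, then
$$\det\bigl(\partial(sk_\mu)/\partial\bar x_j\bigr)-s^d\det(\partial k_\mu/\partial\bar x_j)\in\mathfrak p .$$
The first determinant is in $\mathcal I$, so the second is in $\mathfrak p$.

Consequently the vectors $(\partial h/\partial\bar x_j)_{j=1}^d$, $h\in\mathfrak p$, span a space of dimension less than $d$ over the fraction field of $\mathcal E/\mathfrak p$. Clearing denominators, we find $a_1,\dots,a_d\in\mathcal E$, not all in $\mathfrak p$, such that $\bar L=\sum a_j\,\partial/\partial\bar x_j$ maps $\mathfrak p$ into itself. By conjugation so does $L$.

The components of $H$ lie in $\mathfrak p$, and hence so do those of every $X_1\cdots X_kH$ in Lemma 3.2. That lemma and rule (R) now put every $a_j$ in $\mathfrak p$, a contradiction. ∎

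It remains to convert a chain into symbols. Let $h=(h_1,\dots,h_l)$ be smooth on an open set $V\subset\mathbb C^d$. We say that $G\in C_c^\infty(V)$ is *holomorphic modulo $h$* if $|\bar\partial G|\le C_q|h|^q$ for every $q$.

All derivatives of $\bar\partial G$ then satisfy the same bounds. Indeed, suppose $u\in C_c^\infty(V)$ is $O(|h|^q)$ for every $q$, and $r=|h(x)|$ is small and positive. Then $u=O(r^{2q})$ on the ball of radius $r^q$ about $x$, and Taylor's formula gives $\nabla u(x)=O(r^q)$. At a zero of $h$, the function $u$ vanishes to infinite order.

**Lemma 3.4.** *Let $k=(k_1,\dots,k_d)$ consist of components of $h$, and let $J=\det(\partial k_\mu/\partial\bar x_j)$. If $G$ is holomorphic modulo $(h,J)$ and $\varepsilon>0$, there is a function $G'$, holomorphic modulo $h$, such that $|G'-G|\le\varepsilon$ and $G'=G$ off $\operatorname{supp}\bar\partial G$.*

*Proof.* On $\{J\ne0\}$ let $Y_1,\dots,Y_d$ be the $(0,1)$ vector fields with $Y_ik_j=\delta_{ij}$. Their coefficients are smooth functions divided by $J$. They commute, because their brackets are of type $(0,1)$ and annihilate every $k_j$. Put
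$$u_q=\sum_{|\alpha|=q}\frac{(-k)^\alpha}{\alpha!}Y^\alpha G .$$
Then $u_0=G$, and the following sum telescopes:
$$Y_i(u_0+\dots+u_q)=\sum_{|\alpha|=q}\frac{(-k)^\alpha}{\alpha!}Y^\alpha Y_iG .\tag{3.4}$$
On the set $\Sigma=\{J\ne0,\ |h|\le|J|\}$, each $Y^\alpha G$ with $\alpha\ne0$ is $O(|J|^M)$ for every $M$, together with all its derivatives.

Fix $\theta\in C_c^\infty(\mathbb C^l)$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. For a decreasing sequence $\varepsilon_q\in(0,1]$, to be chosen, put
$$v_q=\theta\Bigl(\frac h{\varepsilon_qJ}\Bigr)u_q\qquad(q\ge1).$$
This function vanishes off $\Sigma$, and all its derivatives are $O(|J|^M)$ for every $M$. It therefore extends smoothly by zero across $\{J=0\}$. It also vanishes off $\operatorname{supp}\bar\partial G$.

The derivatives of order $j$ of the cutoff are $O((\varepsilon_q|J|)^{-j})$, and $|h|\le\varepsilon_q|J|$ on its support. Leibniz's rule gives
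$$|\nabla^jv_q|\le C_q|h|^{q-j}\qquad(0\le j\le q),\tag{3.5}$$
with $C_q$ independent of $\varepsilon_q$. We can thus choose $\varepsilon_q$ so small that $|h|\le1$ on $\operatorname{supp}v_q$ and
$$|\nabla^jv_q|\le\varepsilon2^{-q}|h|^{q-j-1}\qquad(0\le j<q).\tag{3.6}$$
Then $G'=G+\sum_{q\ge1}v_q$ converges in every $C^j$ norm. It satisfies $|G'-G|\le\varepsilon$ and equals $G$ off $\operatorname{supp}\bar\partial G$.

Fix $q\geq1$. By (3.5) and (3.6), the gradient of $\sum_{i>q}v_i$ is $O(|h|^q)$. It remains to estimate $\bar\partial F$, where $F=G+v_1+\dots+v_q$.

On the open set $|h|<\varepsilon_q|J|/2$ we have $F=u_0+\dots+u_q$. There $\bar\partial F=\sum(Y_iF)\,\bar\partial k_i$ is $O(|h|^q)$ by (3.4). Elsewhere $|J|\le2|h|/\varepsilon_q$, so $\bar\partial G$ and $\bar\partial v_1,\dots,\bar\partial v_q$ are separately $O(|h|^q)$. ∎

*Proof of Proposition 2.3.* Take a chain $h_1,\dots,h_l=1$, and let $V$ be a neighborhood of $x_0$ on which its terms are defined and its relations hold. Every $G_0\in C_c^\infty(V)$ is trivially holomorphic modulo $(h_1,\dots,h_l)$.

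We remove the terms $h_l,h_{l-1},\dots,h_{n+1}$ in turn. A term given by rule (R) can be removed without changing the function. For a term given by rule (J), we apply Lemma 3.4 with $\varepsilon/l$ in place of $\varepsilon$. No step enlarges the support of $\bar\partial G$. The final function is holomorphic modulo $H$, so it is a symbol. ∎

## 4. Banach Space Properties and Henkin Measures

In this section $D$ is of finite type. A measure $\mu$ on $\bar D$ is a *Henkin measure* if $\int f_k\,d\mu\to0$ for every bounded sequence in $A$ which tends to zero pointwise on $D$. We denote surface measure on $\partial D$ by $\sigma$, and we identify functions in $H^\infty$ with their boundary values when integrating against $\sigma$.

**Theorem 4.1.** *Let $D\subset\mathbb C^n$ be a smoothly bounded pseudoconvex domain of finite type, and let $z_0\in D$.*

*(a) $A(D)$ has the Pełczyński property, and $A(D)^*$ is weakly sequentially complete.*

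*(b) $A(D)$ and $A(D)^*$ have the Dunford–Pettis property.*

*(c) The bidisc algebra is not isomorphic, as a Banach space, to a quotient of $A(D)$.*

*(d) $H^\infty+C(\bar D)$ is a closed subalgebra of $L^\infty(D)$.*

*(e) Every $f\in H^\infty$ is the pointwise limit on $D$ of a sequence $f_k\in A(D)$ with $\|f_k\|_\infty\le\|f\|_\infty$.*

*(f) A measure on $\bar D$ is a Henkin measure if and only if it is absolutely continuous with respect to a representing measure for $z_0$. In particular, every measure annihilating $A(D)$ is absolutely continuous with respect to such a representing measure.*

*(g) If $u_k\in L^1(\sigma)$ and $\lim\int fu_k\,d\sigma$ exists for all $f\in H^\infty$, there is $u\in L^1(\sigma)$ such that the limit equals $\int fu\,d\sigma$ for all $f\in H^\infty$.*

*Proof of Theorem 4.1 (a), (b) and (c).* Combine Theorems 2.1 and 1.1. For (c), note that the dual of a quotient of $A$ embeds in $A^*$, while the bidisc algebra has uncountably many nontrivial Gleason parts $\{\zeta\}\times\mathbb D$, $\zeta\in\mathbb T$. ∎

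For the other parts we use the familiar method of local inward translation, with the partition of unity from Corollary 2.4.

**Lemma 4.2.** *There are uniformly bounded linear operators $\Lambda_\tau$, for small $\tau>0$, from the bounded continuous functions on $D$ to $C(\bar D)$, such that as $\tau\to0$:*

*(a) $\Lambda_\tau\phi\to\phi$ pointwise on $D$, and uniformly if $\phi\in C(\bar D)$;*

*(b) $\operatorname{dist}(\Lambda_\tau f,A)\to0$ for every $f\in H^\infty$.*

*Proof.* Choose symbols $G_1,\dots,G_k$ with sum $1$ near $K$, where $G_j$ is supported over a ball $U_j$ centered at $p_j\in\partial D$. We take the balls so small that $z-\tau\nu(p_j)\in D$ for all small $\tau>0$ and all $z\in\bar D$ in the doubled ball $2U_j$.

For a function $u$ on $D$ which vanishes off $U_j$, put $u^\tau(z)=u(z-\tau\nu(p_j))$ on $\bar D\cap2U_j$, and $u^\tau=0$ on the rest of $\bar D$. Let $g_j$ be the trace of $G_j$, and let $T_j$ be the operator of Proposition 2.2. The function $g_0=1-\sum_{j\ge1}g_j$ on $\bar D$ vanishes near $\partial D$. Put $T_0f=g_0f$, and use no translation for the index $0$. Define
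$$\Lambda_\tau\phi=\sum_{j=0}^k(g_j\phi)^\tau .$$
These operators are uniformly bounded and satisfy (a).

Given $f\in H^\infty$, put $F=\sum T_jf$ and $F_\tau=\sum(T_jf)^\tau\in C^\infty(\bar D)$. By Proposition 2.2(b), the function $r=F-f$ lies in $C(\bar D)$, and $F_\tau-\Lambda_\tau f\to r$ uniformly. By Proposition 2.2(c) and the continuity of translation in $L^2$, we have $\bar\partial F_\tau\to\bar\partial F$ in $W^{n+1}$. Both $F_\tau-B\bar\partial F_\tau$ and $r-B\bar\partial F$ belong to $A$. Their difference is $\Lambda_\tau f+o(1)$ in the uniform norm. ∎

*Proof of Theorem 4.1 (d).* For $g\in C(\bar D)$ and $f\in H^\infty$, Lemma 4.2 gives
$$\operatorname{dist}(g,A)\le\limsup_{\tau\to0}\|\Lambda_\tau(g-f)\|_\infty\le C\|g-f\|_\infty .$$
So the natural map $C(\bar D)/A\to L^\infty(D)/H^\infty$ has closed range, and $H^\infty+C(\bar D)$ is closed. By (2.6) it contains $gH^\infty$ for every $g$ in the dense subspace $\mathcal T$ of $C(\bar D)$. It is therefore an algebra. ∎

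The remaining deductions follow the pattern of [7] and [8].

*Proof of Theorem 4.1 (e), (f) and (g).* Regard $A^{**}$ as a weak-star closed subalgebra of the commutative von Neumann algebra $C(\bar D)^{**}$. Define a homomorphism $\pi:A^{**}\to H^\infty$ by $(\pi\Phi)(z)=\Phi(\delta_z)$. By Lemma 4.2 each $f\in H^\infty$ is the pointwise limit of a bounded sequence in $A$, so $\pi$ is onto. Let $\mathcal J=\ker\pi$.

Let $\Phi\in\mathcal J$, and take a bounded net $f_\alpha$ in $A$ converging weak-star to $\Phi$. Then $f_\alpha\to0$ pointwise on $D$. Pointwise convergence is metrizable on bounded subsets of $H^\infty$, so $Rf_\alpha\to0$ for every negligible $R$. If $g\in\mathcal T$ and $R$ is as in (2.6), the functions $gf_\alpha-Rf_\alpha\in A$ converge weak-star to $g\Phi$. Hence $g\Phi\in\mathcal J$.

Since $\mathcal T$ is dense in $C(\bar D)$, it follows that $\mathcal J$ is a weak-star closed ideal of $C(\bar D)^{**}$. Thus $\mathcal J=eC(\bar D)^{**}$ for an idempotent $e\in A^{**}$. The map $\pi$ is an algebra isomorphism of $(1-e)A^{**}$ onto $H^\infty$. In both algebras the norm is the spectral radius, so this isomorphism is isometric. Goldstine's theorem and metrizability now give (e).

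A measure is Henkin exactly when it annihilates $\mathcal J$. One direction follows from the nets just used. For the other, every weak-star cluster point of a bounded, pointwise null sequence in $A$ lies in $\mathcal J$. Since $\mathcal J$ is an ideal of $C(\bar D)^{**}$, a measure absolutely continuous with respect to a Henkin measure is again Henkin. Representing measures for $z_0$ are Henkin, which proves one half of (f).

For the other half we use the abstract F. and M. Riesz theorem (see [7] and [14, Chapter II]). Each measure has a unique decomposition $\mu=\mu_a+\mu_s$, where $\mu_a$ is absolutely continuous with respect to some representing measure for $z_0$ and $\mu_s$ is singular to all of them. If $\mu$ annihilates $A$, so does $\mu_s$.

The functional $e_0(\mu)=\mu_s(\bar D)$ is therefore an idempotent in $A^{**}$. Its image $\pi e_0$ is an idempotent of $H^\infty$ which vanishes at $z_0$, so $e_0\in\mathcal J$. If $\mu$ is Henkin then so is $|\mu|$, and $\|\mu_s\|=e_0(|\mu|)=0$. This proves (f).

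For $u\in L^1(\sigma)$ define $\phi_u\in A^*$ by $\phi_u(f)=\int fu\,d\sigma$. By the Poisson representation, $H^\infty$ is weak-star closed in $L^\infty(\sigma)$, and bounded pointwise convergence on $D$ implies weak-star convergence there. Hence
$$\Phi(\phi_u)=\int(\pi\Phi)\,u\,d\sigma\qquad(\Phi\in A^{**}).$$
By (e), $\|\phi_u\|$ equals the distance from $u$ to the preannihilator of $H^\infty$. So the functionals $\phi_u$ form a closed subspace of $A^*$. Under the hypothesis of (g), the sequence $\phi_{u_k}$ is weakly Cauchy. By (a) it converges weakly to some $\phi_u$. Since $\pi$ is onto, (g) follows. ∎

## 5. A Note on Hartogs Domains

We end by showing that some restriction on $E$ is needed. The domains below are of the kind studied by Sibony [25]. An arithmetic choice of the masses in such a construction was used for a different purpose by Christ and Fu [5].

Let $\Delta_1,\Delta_2,\dots$ be open discs with centers $a_j$ and with disjoint closures contained in $\mathbb D$. Put $Z=\bar{\mathbb D}\setminus\bigcup\Delta_j$, and let $R(Z)$ be the uniform closure on $Z$ of the rational functions with poles off $Z$.

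**Theorem 5.1.** *There is a smoothly bounded pseudoconvex Hartogs domain $D\subset\mathbb C^2$, whose weakly pseudoconvex boundary points are those lying over $Z$, such that $A(D)$ is tight if and only if $R(Z)=C(Z)$. In particular, $A(D)$ can fail to be tight although $\partial D$ contains no analytic disc.*

*Proof.* By radial mollification choose smooth subharmonic functions $\psi_j\ge\log|z-a_j|$, with equality off $\Delta_j$ and with positive Laplacian on $\Delta_j$. Let $\varphi_0\ge0$ be a smooth radial function on $|z|<2$ which vanishes on $\bar{\mathbb D}$, has positive Laplacian for $1<|z|<2$, and differs from $-\frac12\log(4-|z|^2)$ by a constant near $|z|=2$.

Choose positive integers $N_j$ with $N_j\mid N_{j+1}$ and $N_{j+1}\ge3N_j$. Let them grow so fast that $\sum\psi_j/N_j$ converges locally in every $C^s$ norm and
$$N_k\sum_{j>k}N_j^{-1}\sup_{|z|\le2}|\psi_j|\le2^{-k}.$$
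Put $\varphi=\varphi_0+\sum\psi_j/N_j$ and
$$D=\{(z,w):|z|<2,\ |w|<e^{-\varphi(z)}\}.$$
Near $|z|=2$ the boundary is locally biholomorphic to a sphere. Elsewhere its Levi form is a positive multiple of $\Delta\varphi$. So $D$ is smoothly bounded and pseudoconvex, and its weakly pseudoconvex set is
$$Z^*=\{(z,w):z\in Z,\ |w|=e^{-\varphi(z)}\}\supset E .$$

Suppose $R(Z)=C(Z)$. The uniform closure of the functions holomorphic near $Z^*$ then contains $C(Z)$, $w$ and $\bar w=e^{-2\varphi}/w$. It therefore equals $C(Z^*)$, and $A(D)$ is strongly tight by Theorem 2.1.

Suppose $R(Z)\ne C(Z)$. Choose a measure $\mu$ on $Z$ which annihilates $R(Z)$ and has $\int\bar z\,d\mu=1$. Let $\tilde\mu=\mu\otimes d\theta/2\pi$ on $Z^*$, where $\theta=\arg w$. The polynomials
$$f_k=w^{N_k}\prod_{j\le k}(z-a_j)^{N_k/N_j}$$
satisfy $\log|f_k|\le2^{-k}$ on $\bar D$ and $\bigl|\log|f_k|\bigr|\le2^{-k}$ on $Z^*$. For unimodular constants $c_1,\dots,c_l$ form the Riesz product
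$$\Omega=\prod_{k=1}^l\Bigl(1+\tfrac12\bar c_kf_k+\tfrac12c_kf_k^{-1}\Bigr).$$

This is a Laurent polynomial in $w$ with coefficients in $R(Z)$. The Taylor coefficients in $w$ of a function in $A$ are holomorphic for $|z|<2$. Integrating first in $\theta$, we see that $\Omega\tilde\mu$ annihilates $A$. Lacunarity of the $N_k$ gives
$$\int\bar zf_k\,\Omega\,d\tilde\mu=c_k/2\qquad(k\le l).$$
On $Z^*$ the $k$th factor of $\Omega$ has modulus at most $1+C2^{-k}+\cos(N_k\theta+\alpha_k(z))$ for some real $\alpha_k(z)$. Using lacunarity again, we get $\|\Omega\tilde\mu\|\le\|\mu\|\prod(1+C2^{-k})\le C'$.

Choosing the $c_k$ suitably, we obtain for all finite scalar sequences $(b_k)$
$$\Bigl\|\sum b_kS_{\bar z}f_k\Bigr\|\ge\frac1{2C'}\sum|b_k| .$$
Thus $S_{\bar z}$ maps a bounded sequence to a sequence equivalent to the unit vector basis of $\ell^1$, and it is not weakly compact.

Finally, take for $Z$ a Swiss cheese with empty interior and $R(Z)\ne C(Z)$ (see [14, Chapter II]). A nonconstant analytic disc in $\partial D$ would lie in $Z^*$. By the open mapping theorem its first coordinate would be constant, and then so would its second. Hence there is no such disc. ∎
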